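# Contributing points of a hyperplane arrangement: a proof by one involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov, Melczer and Pemantle proved that, for a generating function with poles on a simple real hyperplane arrangement and for a generic direction, the Cauchy torus is the sum of the linking tori at the contributing points. We give a short elementary proof. After two contour moves, a sign-reversing involution reduces the theorem to the identity $\sum_{I\subseteq J}(-1)^{|I|}=0$ for $J\neq\emptyset$. We then derive their uniform coefficient asymptotics. The same involution gives an exact decomposition for every real arrangement and every direction.

## 1. The theorem

Let $\ell_j(z)=1-b_j\cdot z$ with $b_j\in\mathbb R^d$ for $1\le j\le m$. Let $G$ be entire, let the $p_j$ be positive integers, and write
$$F(z)=\frac{G(z)}{\prod_j\ell_j(z)^{p_j}}=\sum_{r\in\mathbb N^d}a_rz^r .$$
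Cauchy's formula gives $a_r=(2\pi i)^{-d}\int_T F(z)z^{-r-\mathbf 1}\,dz$, where $T$ is a product of small counterclockwise circles about $0$. The integrand is holomorphic on
$$M=\{z\in\mathbb C^d: z_1\cdots z_d\,\ell_1(z)\cdots\ell_m(z)\ne0\}.$$
The following definitions are those of [1].

**Contributing points.** Fix a *direction* $\rho\in\mathbb R^d_{>0}$ with $\sum_k\rho_k=1$. The *height* is $h(z)=h_\rho(z)=-\sum_k\rho_k\log|z_k|$. It is strictly convex on each open orthant of $\mathbb R^d$, where
$$-\nabla h(x)=\rho/x:=(\rho_1/x_1,\dots,\rho_d/x_d).$$

Put $Z(x)=\{j:\ell_j(x)=0\}$. A *flat* is a nonempty set $V_S=\{z:\ell_j(z)=0\text{ for }j\in S\}$. A point $x\in V_S$ with nonzero coordinates is *critical* for $V_S$ if $\rho/x\in\operatorname{span}\{b_j:j\in S\}$. A point $\sigma$ with nonzero coordinates is *contributing* if
$$\rho/\sigma=\sum_{j\in Z(\sigma)}\lambda_jb_j\qquad\text{with all }\lambda_j>0. \tag{1}$$
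By (1), contributing points are real. There are finitely many real critical points, since strict convexity allows at most one for each flat and orthant.

The arrangement is *simple* if the vectors $b_j$, $j\in S$, are independent whenever $V_S\neq\emptyset$. The direction is *generic* if no point is critical for two distinct flats. Together these hypotheses give:

> **(G)** If $S\subseteq Z(x)$ and $\rho/x\in\operatorname{span}\{b_j:j\in S\}$, then $S=Z(x)$.

Indeed, otherwise $x$ would be critical for both $V_S$ and $V_{Z(x)}$, which have different dimensions.

**Fibres and linking tori.** A *chamber* $B$ is a component of $M\cap\mathbb R^d$. It is an open convex polyhedron determined by the signs of the $x_k$ and the $\ell_j$. Put
$$J(B)=\{j:\ell_j<0\text{ on }B\},\qquad \operatorname{sgn}(B)=\text{the sign of }x_1\cdots x_d\text{ on }B.$$

Fix any real $c$ and let $M_{\le c}=\{z\in M:h(z)\le c\}$. We work in $H_d(M,M_{\le c};\mathbb Z)$. Note that
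$$h(z)\to-\infty\ \text{ as }z\to\infty\text{ with all }|z_k|\text{ bounded away from }0. \tag{2}$$
For $x\in B$, the *fibre* $x+i\mathbb R^d$ lies in $M$, because $\operatorname{Re}\ell_j(z)=\ell_j(\operatorname{Re}z)$. Orient it by $\operatorname{Im}z$. By (2), its truncation $x+i[-L,L]^d$ is a relative cycle for large $L$, and the class does not depend on the truncation. Sliding $x$ along a segment shows that it does not depend on $x\in B$ either. Call this class $C_B$. The *linking torus* of $\sigma$ is
$$\tau_\sigma=\sum_{B:\ \sigma\in\overline B}\operatorname{sgn}(B)\,(-1)^{|J(B)\cap Z(\sigma)|}\,C_B .$$

**Theorem 1** ([1, Theorem 3.13]). *If the arrangement is simple and $\rho$ is generic, then for every real $c$,*
$$[T]=\sum_{\sigma\text{ contributing}}\tau_\sigma\qquad\text{in }H_d(M,M_{\le c};\mathbb Z).$$

The group $H_d(M,-\infty)$ of [1] is this group for any $c$ below the least critical height.

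### Previous work

Bertozzi and McKenna [2] found such decompositions in low-dimensional examples from queueing theory. The local integrals were evaluated by Pemantle and Wilson [3], with explicit higher terms by Raichev and Wilson [4]; see also [5]. Theorem 1 is due to Baryshnikov, Melczer and Pemantle [1], whose exposition partly follows Melczer's book [6]. I know of no shorter proof in the literature.

The proof in [1] uses two elementary contour moves, the first-order condition for a convex minimum, and four further steps:

1. a bijection between bounded chambers and critical points (Proposition 4.1);
2. a "slide and replace" recursion expressing fibres through linking tori (Proposition 4.3);
3. an imported theorem that the fibres over bounded chambers form a homology basis, which makes the tori a basis with a triangular transition matrix (Proposition 4.4);
4. a wall-crossing lemma for the entries of that matrix, proved by induction on height (Lemma 4.7).

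### What is new

We replace all four steps by one involution (Lemma 2). The proof needs no homology basis, no induction and no ordering of the critical points. It is complete in Section 2.

Section 3 derives the asymptotic theorem of [1], quoting only Laplace's method. Section 4 shows that the proof also works without simplicity or genericity.

The involution rests on a familiar fact: a constraint that is strictly satisfied at the optimum of a convex program can be added or removed without moving the optimum. This idea comes from the theory of LP-type problems [7]. There, for nondegenerate problems, the constraint sets with a common optimum partition the Boolean cube into intervals [8, §4]. Lemma 2 is also akin to the signed polytope decompositions of Lawrence–Varchenko and Agapito–Godinho (see [9]). None of these results is used below.

## 2. Proof of Theorem 1

The first lemma consists of the two contour moves from [1].

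**Lemma 1.** (a) *If $B$ is unbounded, then $C_B=0$.*

(b) $\displaystyle[T]=\sum_{B:\ J(B)=\emptyset}\operatorname{sgn}(B)\,C_B$.

*Proof.* (a) The convex set $B$ contains a ray. Along it no $|x_k|$ decreases, so by (2) some $x\in B$ has $h(x)\le c$. Since $h(x+iy)\le h(x)$, the whole fibre over $x$ lies in $M_{\le c}$.

(b) Take the radius $\delta$ of the circles so small that every $\ell_j$ is positive on $[-\delta,\delta]^d$. Expand each circle radially to the boundary of the rectangle $[-\delta,\delta]+i[-L,L]$. Throughout, $|z_k|\ge\delta$ and $\operatorname{Re}\ell_j>0$, so the homotopy stays in $M$.

The resulting cycle is a sum of $4^d$ products of sides. For large $L$, those involving a horizontal side lie in $M_{\le c}$ by (2). The others are the truncated fibres over the points $(\pm\delta,\dots,\pm\delta)$, one in each chamber with $J(B)=\emptyset$. Right sides run upward and left sides run downward, so each fibre has coefficient $\operatorname{sgn}(B)$. ∎

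**Lemma 2.** *Assume* (G). *For a bounded chamber $B$ with $J=J(B)$,*
$$\sum_{\substack{\sigma\in\overline B\\ \sigma\text{ contributing}}}(-1)^{|J\cap Z(\sigma)|}\;=\;\sum_{I\subseteq J}(-1)^{|I|}\;=\;\begin{cases}1&J=\emptyset,\\0&J\ne\emptyset.\end{cases}$$

*Proof.* Let $O$ be the open orthant containing $B$. Let $D$ be a closed ball about $0$ with $\overline B$ in its interior. For $I\subseteq J$, let $x_I$ minimize $h$ on the convex set
$$K_I=\{x\in O\cap D:\ \ell_j(x)\ge0\text{ for all }j\in I\text{ and all }j\notin J\}.$$
This set is nonempty because $\ell_j(0)=1$. The minimizer exists because, within $D$, $h\to+\infty$ at the coordinate hyperplanes. By strict convexity it is the only local minimizer.

*The involution.* Suppose $x_I\notin\overline B$, which means that $\ell_j(x_I)>0$ for some $j\in J$. Take the least such $j$ and put $I'=I\mathbin{\triangle}\{j\}$. The sets $K_I$ and $K_{I'}$ coincide near $x_I$, so $x_{I'}=x_I$. Hence $I\mapsto I'$ is an involution on the sets $I$ with $x_I\notin\overline B$. It changes the parity of $|I|$, so these sets cancel from $\sum_I(-1)^{|I|}$.

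*The remaining sets.* Fix $x\in\overline B\cap O$. We determine the sets $I$ with $x_I=x$. Since $\ell_j(x)\le0$ for $j\in J$, we have $x\in K_I$ exactly when $I\subseteq Z(x)$. In that case $K_I$ is defined near $x$ by the inequalities $\ell_j\ge0$ for $j\in I\cup(Z(x)\setminus J)$, all of which are equalities at $x$. The first-order (Karush–Kuhn–Tucker) condition for a convex minimum under linear constraints therefore gives
$$x_I=x\iff I\subseteq Z(x)\ \text{ and }\ \rho/x\in\operatorname{cone}\{b_j: j\in I\cup(Z(x)\setminus J)\}, \tag{3}$$
where "cone" means the set of nonnegative combinations.

By (G), such a combination must use every $j\in Z(x)$ with a nonzero coefficient. So $x_I=x$ if and only if $x$ is contributing and $I=J\cap Z(x)$. Thus $\sigma\mapsto J\cap Z(\sigma)$ is a bijection from the contributing points in $\overline B$ to the remaining sets $I$. ∎

*Proof of Theorem 1.* Expand the linking tori and exchange the sums:
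$$\sum_{\sigma\text{ contributing}}\tau_\sigma=\sum_B\operatorname{sgn}(B)\Bigg(\sum_{\substack{\sigma\in\overline B\\ \sigma\text{ contributing}}}(-1)^{|J(B)\cap Z(\sigma)|}\Bigg)C_B=\sum_{B:\ J(B)=\emptyset}\operatorname{sgn}(B)\,C_B=[T].$$
The second equality is Lemma 2 for bounded $B$ and Lemma 1(a) for unbounded $B$. The third is Lemma 1(b). ∎

**Example.** Take $\ell_1=1-(2z_1+z_2)/3$ and $\ell_2=1-(z_1+2z_2)/3$. Let $B$ be the triangle $\ell_1<0<\ell_2$ in the positive quadrant, so that $J=\{1\}$.

- For $\rho=(\frac12,\frac12)$ we get $x_\emptyset=(\frac32,\frac34)$ and $x_{\{1\}}=(1,1)$. These are the two contributing points in $\overline B$, and they have opposite signs.
- For $\rho=(\frac16,\frac56)$ both minimizers equal $(\frac12,\frac54)\notin\overline B$. The involution pairs the two sets, and $\overline B$ contains no contributing point.

## 3. The coefficient asymptotics

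For completeness we derive the asymptotic theorem of [1]. The method, residues followed by a saddle-point estimate, is the standard one [3].

Let $\sigma$ be a contributing point of a simple arrangement. Number the hyperplanes so that $Z(\sigma)=\{1,\dots,s\}$, and put $t=d-s$. Since $b_1,\dots,b_s$ are independent, there is a real invertible matrix $P$, depending only on the flat, with
$$\ell_j(\sigma+Pw)=w_j\qquad(j\le s).$$
Let $U$ consist of the last $t$ columns of $P$. The matrix $H=U^{\mathsf T}\operatorname{diag}(\rho_k/\sigma_k^2)\,U$ is positive definite. If $t=0$, set $\det H=1$.

**Theorem 2** ([1, Theorem 4.16]). *Let the arrangement be simple. Let $n=r_1+\dots+r_d\to\infty$ with $\rho=r/n$ in a compact set of generic directions. For every real $c$ one can write*
$$a_r=\sum_{\sigma\text{ contributing for }\rho}\Phi_\sigma(r)+O(e^{cn}), \tag{4}$$
*where, for every $N$,*
$$\Phi_\sigma(r)=\sigma^{-r}\,n^{p_1+\dots+p_s-(s+d)/2}\Big(\sum_{q=0}^N\kappa_q\,n^{-q}+O(n^{-N-1})\Big). \tag{5}$$
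*All estimates are uniform in $\rho$. The coefficients $\kappa_q=\kappa_q(\sigma,\rho)$ are explicitly computable and independent of $c$. With $\lambda_j$ as in* (1),
$$\kappa_0=\frac{G(\sigma)\,|\det P|}{(2\pi)^{t/2}\,|\sigma_1\cdots\sigma_d|\,\sqrt{\det H}}\ \prod_{j\le s}\frac{\lambda_j^{p_j-1}}{(p_j-1)!}\ \prod_{j>s}\ell_j(\sigma)^{-p_j}. \tag{6}$$

If a contributing point exists and $c$ is sufficiently negative, the remainder in (4) can be absorbed into any one $\Phi_\sigma$. This gives the form stated in [1].

We use **Laplace's method** in the following form. Let $A$ and $\psi$ be smooth complex functions on $[-L,L]^t$. Suppose that $\operatorname{Re}\psi(y)>0$ for $y\neq0$, and that $\psi(y)=\frac12y^{\mathsf T}Hy+O(|y|^3)$ with $H$ real and positive definite. Then there is a complete asymptotic expansion
$$\int A\,e^{-n\psi}\,dy\sim\frac{(2\pi/n)^{t/2}}{\sqrt{\det H}}\Big(A(0)+\frac{\alpha_1}{n}+\frac{\alpha_2}{n^2}+\cdots\Big).$$
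The $\alpha_q$ are explicit polynomials in the entries of $H^{-1}$ and the derivatives of $A$ and $\psi$ at $0$. The expansion is uniform in smooth families with compact parameter set. This is [10, Theorem 7.7.5] applied near $0$, the rest of the integral being exponentially small.

*Proof of Theorem 2.*

**Step 1: a linking torus is a tube.** Use the coordinates $z=\sigma+Pw$. Choose $\delta$ so that, on $\sigma+P[-\delta,\delta]^d$, every coordinate and every $\ell_j$ with $j>s$ has the same sign as at $\sigma$. For large $L$ define
$$\Theta_\sigma=\{w=(u,iy):\ |u_1|=\dots=|u_s|=\delta,\ y\in[-L,L]^t\},$$
with the product orientation.

In the strip where all $|\operatorname{Re}w_j|\le\delta$, the $|z_k|$ are bounded away from $0$, and $M$ is given by $w_1\cdots w_s\ne0$. So we may expand the $s$ circles to rectangles exactly as in Lemma 1(b). This turns $\Theta_\sigma$ into a signed sum of the fibres over the points $w=(\pm\delta,\dots,\pm\delta,0,\dots,0)$, one in each chamber $B$ with $\sigma\in\overline B$. The signs are $(-1)^{|J(B)\cap Z(\sigma)|}$, and the fibres are oriented by $\operatorname{Im}w$. Therefore
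$$\tau_\sigma=\varepsilon_\sigma[\Theta_\sigma],\qquad\varepsilon_\sigma=\operatorname{sgn}(\sigma_1\cdots\sigma_d\det P).$$
Define $\Phi_\sigma(r)=\varepsilon_\sigma(2\pi i)^{-d}\int_{\Theta_\sigma}F(z)z^{-r-\mathbf 1}\,dz$.

**Step 2: proof of (4).** By compactness it suffices to treat $\rho$ in a small neighbourhood of one generic direction $\rho_0$.

Consider a nonempty intersection of a flat $V_S$ with an open real orthant. If it is unbounded, the convex function $h_\rho$ is unbounded below on it and has no critical point there, for any $\rho$. If it is bounded, $h_\rho$ has exactly one critical point there, its minimum. The Hessian is positive definite, so this point and its multipliers $\lambda_j$ depend smoothly on $\rho$ by the implicit function theorem. At $\rho_0$, (G) shows that neither the $\lambda_j$ with $j\in S$ nor the $\ell_j$ with $j\notin S$ vanish at this point. Hence, near $\rho_0$, the contributing points form a fixed number of smooth families $\sigma(\rho)$, each with constant $Z(\sigma)$.

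Apply Theorem 1 and Step 1 at $\rho_0$, with level $c-1$. They show that $T-\sum\varepsilon_\sigma\Theta_{\sigma(\rho_0)}$ is a boundary plus a fixed compact smooth chain in $\{h_{\rho_0}\le c-1\}$. Translating a tube from $\sigma(\rho_0)$ to $\sigma(\rho)$ changes it by a boundary plus the chain swept out by $\partial\Theta_\sigma$.

For $\rho$ near $\rho_0$, all these leftover chains have bounded volume, lie in a fixed compact subset of $M$, and lie in $\{h_\rho\le c\}$. Since $|z^{-r}|=e^{nh_\rho(z)}$, Stokes' theorem gives (4) uniformly.

**Step 3: proof of (5) and (6).** The functions
$$g=\frac{G}{z_1\cdots z_d\prod_{j>s}\ell_j^{p_j}},\qquad\phi=\sum_k\rho_k\log(z_k/\sigma_k)$$
are holomorphic in $w$ on the strip of Step 1. Taking residues in $u$ gives
$$\Phi_\sigma(r)=\frac{\varepsilon_\sigma\det P}{(2\pi)^t}\,\sigma^{-r}\int_{[-L,L]^t}[u_1^{p_1-1}\cdots u_s^{p_s-1}]\Big(g(u,iy)\,e^{-n\phi(u,iy)}\Big)\,dy.$$
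Put $\psi(y)=\phi(0,iy)$ and $\nu=\sum_{j\le s}(p_j-1)$. By Leibniz's rule the integrand equals
$$e^{-n\psi(y)}\sum_{q=0}^{\nu}n^{\nu-q}A_q(y),$$
where each $A_q$ is explicit and smooth in $y$ and $\rho$.

By (1), the linear part of $\phi$ at $w=0$ is
$$(\rho/\sigma)\cdot(z-\sigma)=\sum_{j\le s}\lambda_j\,b_j\cdot(z-\sigma)=-\sum_{j\le s}\lambda_ju_j.$$
Hence $\nabla\psi(0)=0$ and $A_0(0)=g(0)\prod_{j\le s}\lambda_j^{p_j-1}/(p_j-1)!$.

Finally, $\psi(y)=\sum_k\rho_k\log\big(1+i(Uy)_k/\sigma_k\big)$. So $\psi(y)=\frac12y^{\mathsf T}Hy+O(|y|^3)$, and
$$\operatorname{Re}\psi(y)=\tfrac12\sum_k\rho_k\log\big(1+(Uy)_k^2/\sigma_k^2\big)>0\qquad(y\ne0).$$
Apply Laplace's method to each $A_q$. Since $\nu-t/2=p_1+\dots+p_s-(s+d)/2$, this gives (5) and (6). When $t=0$ no integral remains, and $\Phi_\sigma$ is exactly $\sigma^{-r}$ times a polynomial in $r$. ∎

**Remark (polynomial numerators).** If $G$ is a polynomial and $\min_kr_k\ge\deg G+d$, then (4) holds with no remainder when the tubes are taken with $L=\infty$. Indeed, the integrand is then $O(\|z\|^{-d-1})$ wherever the $|z_k|$ and $|\ell_j|$ are bounded away from $0$. So the integrals over full fibres converge, and they tend to $0$ as the base point runs along a ray in a chamber. The pieces discarded when expanding circles or sliding base points have volume $O(L^{d-1})$ and lie at distance of order $L$, so their integrals vanish as $L\to\infty$. The proof of Theorem 1 and Step 1 therefore apply with each $C_B$ replaced by the integral over a full fibre.

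## 4. Arbitrary arrangements and directions

In Section 2, the hypotheses were used only in the last paragraph of the proof of Lemma 2. Omitting that paragraph gives a general formula.

Let $B$ be a chamber, and let $x\in\overline B$ have nonzero coordinates. Define $\mu(x,B)$ to be the sum of $(-1)^{|I|}$ over all $I\subseteq J(B)\cap Z(x)$ such that
$$\rho/x\in\operatorname{cone}\{b_j:j\in I\cup(Z(x)\setminus J(B))\}.$$
This integer involves only the hyperplanes through $x$. It vanishes unless $x$ is one of the finitely many real critical points.

**Theorem 3.** *For arbitrary $b_1,\dots,b_m\in\mathbb R^d$, every direction $\rho$ and every real $c$,*
$$[T]=\sum_{x\text{ real critical}}\ \sum_{B:\ x\in\overline B}\operatorname{sgn}(B)\,\mu(x,B)\,C_B\qquad\text{in }H_d(M,M_{\le c};\mathbb Z).$$

*Proof.* By Farkas' lemma, the first-order condition (3) holds without any independence assumption on the $b_j$. So for bounded $B$ the involution gives $\sum_x\mu(x,B)=\sum_{I\subseteq J(B)}(-1)^{|I|}$. Now apply Lemma 1 as before. ∎

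For a simple arrangement in an arbitrary direction, $\mu$ has a closed form. At a real critical point $x$, write $\rho/x=\sum_{j\in Z(x)}\lambda_jb_j$. If some $\lambda_j<0$, no set $I$ qualifies. Otherwise $I$ qualifies exactly when it contains every $j\in J(B)\cap Z(x)$ with $\lambda_j>0$. Therefore
$$\mu(x,B)=\begin{cases}(-1)^{|J(B)\cap Z(x)|}&\text{if all }\lambda_j\ge0,\text{ and }\lambda_j>0\text{ for all }j\in J(B)\cap Z(x),\\[2pt]0&\text{otherwise.}\end{cases}$$
So the cycle at $x$ winds around the hyperplanes with positive multiplier and stays on the origin's side of those with zero multiplier. In [1, §6.1] this contour is obtained at a unique highest contributing point, up to an exponentially smaller error. Theorem 3 gives it at all such points at once, as an exact identity.
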